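\documentclass[11pt]{amsart}
\usepackage{amssymb, hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{definition}
\newtheorem{nrmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\dotminus}{\mathbin{\dot{-}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\conn}{conn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dom}{Dom}

\title{There are model-complete C$^*$-algebras of every finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\geq 2$, we construct a noncommutative model-complete C$^*$-algebra whose spectrum is a hereditarily indecomposable continuum of dimension $d$. To do so, we show that the theory of continua with a mod $p$ essential map to the $d$-sphere has a decidable model companion. In the other direction, an infinite-dimensional simple C$^*$-algebra $A$ is not model-complete if it has a computable presentation or if $A\oplus A$ embeds into an ultrapower of $A$.
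\end{abstract}

\maketitle

\section{Introduction}

A C$^*$-algebra $A$ is \emph{model-complete} if every embedding between models of $\Th(A)$ is elementary or, equivalently, if every formula can be uniformly approximated on $A$ by existential formulae. The stronger property of quantifier elimination is fully understood: by \cite{EFKV} and \cite{EGV}, the separable unital algebras that have it are $\mathbb C$, $\mathbb C^2$, $M_2(\mathbb C)$ and $C(2^{\mathbb N})$. No such list is known for model-completeness.

For algebras $C(X)$ with $X$ a \emph{continuum}, that is, a connected compact Hausdorff space, there is little room. Bankston showed that co-existentially closed continua are one-dimensional and \emph{hereditarily indecomposable}: of any two subcontinua that meet, one contains the other (see \cite{Ban1,Ban2}). Eagle, Goldbring and Vignati \cite{EGV} proved that the pseudoarc $\mathbb P$ is co-existentially closed. They deduced that $\Th(C(\mathbb P))$ is the only complete theory of nondegenerate continua that could be model-complete. Later work on generic continua, such as \cite{BK} and \cite{EL}, also takes place in dimension one. The higher-dimensional hereditarily indecomposable continua of Bing \cite{Bing} are left out of this picture.

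One might therefore expect every model-complete C$^*$-algebra to be assembled from matrices, Cantor sets and pseudoarcs. We show that this fails already for $2\times 2$ matrices. Recall that a C$^*$-algebra is \emph{$n$-homogeneous} if all of its irreducible representations have dimension $n$.

\begin{mainthm}
For every $d\geq 2$, there is a separable $2$-homogeneous C$^*$-algebra that is model-complete and whose spectrum is a hereditarily indecomposable continuum of dimension $d$. If $d\neq 2,4$, it can be taken to have no projections other than $0$ and $1$.
\end{mainthm}

The spectra come from a counterpart of Bankston's theory in each dimension. Fix a prime $p$ and $d\geq 1$. A compactum $X$ with a map $s\colon X\to S^d$ is \emph{essential} if $s$ induces a nonzero map on $d$-dimensional \v Cech cohomology with coefficients in $\F_p$. A \emph{marked continuum} is a continuum together with a map that makes it essential. We let $T_{d,p}$ be the theory of the algebras $C(X)$, for $X$ a marked continuum, with constants naming the coordinates of $s$.

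\begin{thm}\label{companion}
$T_{d,p}$ has a model companion $T^*_{d,p}$, which is complete and decidable. If $C(X)\models T^*_{d,p}$, then $X$ is hereditarily indecomposable and $\dim X=d$.
\end{thm}

Here \emph{decidable} means that the value of a sentence can be computed to any desired precision. In particular, there are continua $X$ of every positive finite dimension for which $\Th(C(X))$ is decidable.

We outline the argument. An existential condition over $X$ can be satisfied in an extension when a certain fibre product over $X$ has a large essential component. If there is no such component, then this is witnessed by a partition and a cochain over a polyhedral approximation of $X$. Since the dimension is bounded and $\F_p$ is finite, only boundedly many local patterns occur in the witness. Identifying simplices that carry the same pattern gives a witness of bounded size, and its existence is first-order. A related use of bounded dimension and finite type appears in the work of Calder and Siegel on uniform homotopy \cite{CS}. To obtain the Main Theorem, we replace the constants by a characteristic class of a matrix bundle, which embeddings preserve automatically.

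Our last result goes in the opposite direction.

\begin{thm}\label{simple}
Let $A$ be a simple, unital, infinite-dimensional C$^*$-algebra. Then $A$ is not model-complete in either of the following cases:
\begin{enumerate}
\item $A\oplus A$ embeds unitally into an ultrapower of $A$;
\item $A$ has a computable presentation.
\end{enumerate}
\end{thm}

Case (1) covers the Calkin algebra and all approximately divisible algebras \cite{BKR}, among them the Kirchberg algebras, the simple AF algebras and the irrational rotation algebras. Case (2) covers projectionless algebras such as the Jiang--Su algebra and $C^*_r(F_2)$; see \cite{Fox,Gold} for computable presentations. It was shown in \cite{EFKV} that the theory of all C$^*$-algebras has no model companion and that the algebras $M_n(\mathcal O_{n+1})$ are not $\forall\exists$-axiomatizable. Case (1) is the C$^*$-algebraic analogue of a theorem of Farah, Jekel and Pi on II$_1$ factors \cite{FJP}, and the idea of taking direct sums of expanders is theirs. Spectral gap is also used to define finite configurations in tracial algebras in \cite{AT}, and averaging is used to bring traces into the C$^*$-language in \cite{GH}. Our argument needs neither traces nor projections. We have not been able to remove the hypotheses (1) and (2), so the question of whether some infinite-dimensional simple C$^*$-algebra is model-complete remains open.

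We refer to \cite{Munster} for the model theory of C$^*$-algebras and to \cite{Us} for model companions in continuous logic. Models and embeddings are unital.

\subsection{Facts from topology and model theory}

We write $H^*$ for \v Cech cohomology with coefficients in $\F_p$. For the following, see \cite{Bredon} and \cite{Spanier}.

\begin{fact}\label{coh}
For compact Hausdorff spaces:
\begin{enumerate}
\item $H^*$ takes inverse limits to direct limits. In particular, a class that vanishes on a closed set vanishes on a neighborhood of it.
\item $H^*(X\times Y)=H^*(X)\otimes H^*(Y)$.
\item (Vietoris--Begle) If the fibres of a surjection $W\to X$ have no reduced cohomology in degrees below $d$, then $H^j(X)\to H^j(W)$ is bijective for $j<d$ and injective for $j=d$.
\item If $U_1,\dots,U_n$ are disjoint open sets, then a class that vanishes off $\bigcup U_i$ is a sum of classes $u_i$ with $u_i$ vanishing off $U_i$.
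\item If $u$ and $v$ vanish on closed sets $Z_1$ and $Z_2$, then $uv$ vanishes on $Z_1\cup Z_2$.
\end{enumerate}
\end{fact}

\begin{fact}[Freudenthal; see {\cite[Section 1.13]{Eng}}]\label{freud}
A metrizable continuum $X$ with $\dim X\leq d$ is the limit of an inverse sequence of connected polyhedra of dimension at most $d$ with surjective bonding maps. Every map from $X$ to a polyhedron is a uniform limit of maps that factor through terms of the sequence.
\end{fact}

\begin{fact}\label{mt}
Let $T$ be a universal theory in a countable language.
\begin{enumerate}
\item Every separable model of $T$ embeds into a separable existentially closed (e.c.) model. An elementary substructure of an e.c.\ model is e.c.
\item If the e.c.\ models form an axiomatizable class, then their theory is the model companion of $T$. It is complete if $T$ has the joint embedding property.
\end{enumerate}
Moreover, a theory is model-complete if all embeddings between its models are existential (Robinson's test), and a complete theory with computably enumerable axioms is decidable \cite{BYP}.
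\end{fact}

\section{The model companion}

We fix $d$ and $p$. Put $I=[0,1]$, give cubes the maximum metric, and take $S^d$ to be the boundary of $I^{d+1}$. Two maps into $S^d$ at distance less than $1$ are then homotopic. We write $L^\delta$ for the closed $\delta$-neighborhood of $L$ and $d_H$ for the Hausdorff distance. Fix a generator $\iota$ of $H^d(S^d)$, and for $s\colon X\to S^d$ put $c_X=s^*\iota$.

A map $h\colon X\to I^m$ is an $m$-tuple of positive contractions in $C(X)$, so we may quantify over such maps. The value of a quantifier-free formula at $h$ depends only on the set $h(X)$, and does so continuously for $d_H$. Conversely, $\max_x u(h(x))$ and $\min_x u(h(x))$ can be effectively approximated by quantifier-free formulae whenever $u$ is a computable function on $I^m$. Hence so can the distance $d_H(h(X),Z)$ to a rational polyhedron $Z$.

\begin{lemma}\label{universal}
The marked continua are axiomatized by a computably enumerable set of universal sentences.
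\end{lemma}

\begin{proof}
Commutativity and connectedness are given by explicit universal axioms \cite[Section 1]{EGV}, and $s(X)\subseteq S^d$ is a quantifier-free condition. Embed $X$ into some $S^d\times I^\kappa$ with first coordinate $s$. By Fact \ref{coh}(1), $X$ is inessential if and only if there are a finite $m$ and $h\colon X\to I^m$ such that $(s,h)(X)$ lies in the interior of an inessential rational polyhedron $Z\subseteq S^d\times I^m$. We can list these polyhedra, and for each of them we take the axiom
\[
\sup_h\ \min_x\ \dist\bigl((s,h)(x),\,(S^d\times I^m)\setminus Z\bigr)=0.\qedhere
\]
\end{proof}

An \emph{extension} of a marked continuum $X$ is a surjection $\pi\colon W\to X$ from a continuum with $\pi^*c_X\neq 0$. Thus $C(X)$ is an e.c.\ model of $T_{d,p}$ (briefly, $X$ is e.c.) if and only if the following holds.
\begin{quote}
(EC) For every extension $\pi\colon W\to X$, all $f\colon X\to I^k$ and $g\colon W\to I^l$, and every $\epsilon>0$, there is $g'\colon X\to I^l$ with
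\[d_H\bigl((f,g')(X),(f\pi,g)(W)\bigr)<\epsilon.\]
\end{quote}

We will repeatedly call a closed subset of a compactum \emph{bad} if it is inessential or misses some member of a specified family of closed sets. Closed subsets of bad sets are bad, and by Fact \ref{coh}(1) a bad set has a bad closed neighborhood. A component of a compactum is the intersection of its clopen neighborhoods, so we obtain:
\begin{quote}
$(*)$ If every component of a closed set $F$ is bad, then $F$ is covered by finitely many open sets with pairwise disjoint bad closures. They can be chosen inside any given neighborhood of $F$.
\end{quote}

The next lemma is a cohomological form of the mountain climbing theorem.

\begin{lemma}\label{degree}
Let $X$ be a marked continuum, $Y$ a continuum, and $F\subseteq X\times Y$ a closed set. Suppose that $u\in H^m(X\times Y)$ vanishes on every compact set disjoint from $F$, but not on some slice $\{x\}\times Y$. Then some component of $F$ is an extension of $X$.

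If in addition $m=d$, $Y$ is marked, and the two markings agree on $F$, then some component of $F$ is an extension of both $X$ and $Y$.
\end{lemma}

\begin{proof}
Call a closed set bad if $c_X\times 1$ vanishes on it or if it misses a slice $\{x\}\times Y$. For the second statement, also call it bad if it misses a slice $X\times\{y\}$. Suppose that every component of $F$ is bad. Take $U_1,\dots,U_n$ as in $(*)$ and write $u=\sum u_i$ as in Fact \ref{coh}(4).

For some $i$, the K\"unneth component $1\times a$ of $u_i$ in bidegree $(0,m)$ is nonzero. Then $u_i$ restricts to $a$ on every slice $\{x\}\times Y$, so $U_i$ meets all of these slices. Also, $(c_X\times 1)u_i$ has the nonzero component $c_X\times a$ in bidegree $(d,m)$. By Fact \ref{coh}(5), $c_X\times 1$ does not vanish on $\overline{U_i}$. This contradiction proves the first statement.

For the second, choose the $U_j$ so that the two markings are at distance less than $1$ on their closures. Then $c_X\times 1-1\times c_Y$ vanishes on $\overline{U_i}$, whence $(c_X\times 1)u_i=(1\times c_Y)u_i$. Let $b\times 1$ be the component of $u_i$ in bidegree $(d,0)$. Comparing components in bidegree $(d,d)$ gives $c_X\times a=\pm\, b\times c_Y$, so $b\neq 0$. Hence $U_i$ also meets every slice $X\times\{y\}$, again a contradiction.
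\end{proof}

\begin{prop}\label{shape}
$T_{d,p}$ has the joint embedding property. Every e.c.\ marked continuum $X$ is hereditarily indecomposable and has dimension $d$.
\end{prop}

\begin{proof}
The class in $H^d(S^d\times S^d)$ dual to the diagonal vanishes off the diagonal and restricts to a generator on each slice. Given two marked continua, pull this class back to their product and apply the second part of Lemma \ref{degree} to their fibre product over $S^d$. This gives a common extension.

For indecomposability we use a fold, as in \cite{KM}. Suppose that $C$ and $D$ are subcontinua of $X$ that meet, and that neither contains the other. By Tietze's theorem there is $f\colon X\to I$ with $f(C)=[0,\frac12]$ and $f(D)=[\frac12,1]$. Let $z\colon I\to\mathbb R$ interpolate linearly between
\[z(0)=-1,\qquad z(\tfrac13)=\tfrac34,\qquad z(\tfrac23)=\tfrac14,\qquad z(1)=2.\]
Let $Y$ be the circle $I/\{0,1\}$ and put $F=\{(x,t): z(t)=f(x)\}\subseteq X\times Y$. Off $F$, the projection to $Y$ has a continuous real lift, equal to $t$ where $z(t)<f(x)$ and to $t-1$ where $z(t)>f(x)$. So Lemma \ref{degree} applies to the pullback of the generator of $H^1(Y)$, and $F$ contains an extension of $X$. By (EC), there is $g\colon X\to I$ with $\|z\circ g-f\|<\frac18$. Now $g(C)$ is an interval on which $z<\frac58$ and which contains a point where $z<\frac18$. Thus $g(C)\subseteq[0,\frac13)$. Similarly $g(D)\subseteq(\frac23,1]$, contradicting $C\cap D\neq\emptyset$.

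Since $H^d(X)\neq0$, we have $\dim X\geq d$. For the converse, let $f\colon X\to I^k$ be given. Divide $I^k$ into cubes of side $1/r$ and let $\Sigma$ be the $d$-skeleton of this subdivision. Let $W$ be the set of $(x,y)\in X\times\Sigma$ such that $f(x)$ and $y$ lie in a common small closed cube. Each fibre of $W\to X$ is the $d$-skeleton of a subdivided box, so $W$ is an extension by Fact \ref{coh}(3). By (EC), and since $\Sigma$ is a neighborhood retract, $f$ is within $2/r$ of a map into $\Sigma$. Applying this to partitions of unity shows that $\dim X\leq d$.
\end{proof}

We now describe when an existential condition can be met in an extension. Let $K=S^d\times I^k$ and $Q=I^l$. A \emph{test} is a triple $(L,V,\eta)$, where $L\subseteq K\times Q$ is closed and nonempty, $V\subseteq K\times Q$ is finite, and $\eta>0$. For a continuum $Y$ and a map $f\colon Y\to K$, put
\[Y\times_KL=\{(y,w)\in Y\times Q: (f(y),w)\in L\}.\]
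This space maps to $Y$, to $L$, and through $K$ to $S^d$. Call a closed subset of it bad if it is inessential, or does not map onto $Y$, or has image in $L$ at distance greater than $\eta$ from some point of $V$. We say that $(Y,f)$ \emph{passes} the test if some subcontinuum of $Y\times_KL$ is not bad. By $(*)$, it \emph{fails} exactly when $Y\times_KL$ has a finite partition into bad clopen sets.

\begin{lemma}\label{tests}
\leavevmode
\begin{enumerate}
\item If $h\colon Y\to N$ is onto and $(Y,th)$ passes a test, then so does $(N,t)$.
\item If $(Y,f)$ passes $(L,V,\eta)$ and $\|f-f'\|\leq\delta<1$, then $(Y,f')$ passes $(L^\delta,V,\eta+\delta)$.
\item Let $Y=\varprojlim N_j$ with surjective projections $h_j$, and suppose that $f=t_jh_j$ for all $j$. If $(Y,f)$ fails a test, then so does some $(N_j,t_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the image of a continuum that is not bad. For (2), use the same continuum, noting that the two maps to $S^d$ are homotopic.

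For (3), $Y\times_KL$ is the inverse limit of the spaces $N_j\times_KL$, and its fibre over $y$ is mapped bijectively onto the fibre over $h_j(y)$. For large $j$, a partition of $Y\times_KL$ into bad clopen sets is the preimage of a clopen partition of $N_j\times_KL$. Corresponding pieces have the same image in $L$, and if one misses a fibre then so does the other. By Fact \ref{coh}(1), an inessential piece comes from an inessential piece once $j$ is large enough.
\end{proof}

Let $\epsilon=1/r$ with $r\geq3$. Divide $I$ into $r$ equal edges, directed from left to right, and give products the product triangulation. Then $K$ and $K\times Q$ are ordered simplicial complexes of mesh $\epsilon$, and we view them as simplicial sets. A \emph{grid test} is a test $(L,V,4\epsilon)$ in which $L$ is a subcomplex and $V$ is a set of vertices of $K\times Q$. The following lemma is the heart of the proof.

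\begin{lemma}\label{compress}
From a grid test one can compute a finite list $\mathcal B$ of pairs $(N',t')$, with $N'$ a connected rational polyhedron and $t'\colon N'\to K$ rational piecewise linear, such that:
\begin{enumerate}
\item every member of $\mathcal B$ fails the test;
\item if $N$ is a connected finite simplicial complex with $\dim N\leq d$, $t\colon N\to K$ is simplicial, and $(N,t)$ fails the test, then $t=t'h$ for some $(N',t')\in\mathcal B$ and some surjection $h\colon N\to N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a simplicial cocycle $\zeta$ on $K$ representing the pullback of $\iota$. Let $(N,t)$ be as in (2). Order the vertices of $N$ so that $t$ is weakly increasing on each simplex. Geometric realization preserves fibre products of finite simplicial sets, so $F=N\times_KL$ is itself a finite simplicial set.

Fix a vertex of $N$. Let $F_1,\dots,F_m$ be the components of $F$ that meet the fibre over this vertex, and let $F_0$ be the union of the other components. Then $m$ is at most the number of vertices of $L$. Each $F_i$ is bad: for $i\geq1$ by hypothesis, and for $i=0$ because $F_0$ misses a fibre. Give each vertex of $F_i$ the color $i$. Choose a $(d-1)$-cochain $\beta$ on $F$ whose coboundary equals the pullback of $\zeta$ on every inessential $F_i$.

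The \emph{label} of a $j$-simplex $\sigma$ of $N$ consists of the possibly degenerate simplex $t\sigma\colon\Delta^j\to K$, together with the restrictions of the coloring and of $\beta$ to the part $\Delta^j\times_KL$ of $F$ lying over $\sigma$. Since $j\leq d$ and $\beta$ takes values in $\F_p$, the number of possible labels has a bound $b$ that is computable from the test and does not depend on $N$.

The label of a simplex determines the labels of its faces. Identifying simplices with equal labels therefore gives a connected $\Delta$-complex $N'$ with at most $b$ simplices, a surjection $h\colon N\to N'$, and a simplicial map $t'$ with $t=t'h$. Pullback commutes with colimits of simplicial sets, so $F'=N'\times_KL$ is obtained by gluing one copy of $\Delta^j\times_KL$ for each simplex of $N'$ along the face maps. Hence the coloring and $\beta$ descend to $F'$.

We obtain a clopen partition $F'=\bigsqcup F_i'$ such that $F_i$ is the preimage of $F'_i$ under the surjection $F\to F'$, which is bijective on fibres. Thus $F_i$ and $F_i'$ have the same image in $L$, and if $F_i$ misses a fibre then so does $F'_i$. If $F_i$ is inessential, then the descended cochain shows that $F_i'$ is inessential. So each $F'_i$ is bad and $(N',t')$ fails the test.

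Finally, list all connected $\Delta$-complexes with at most $b$ simplices, with all of their simplicial maps to $K$, and keep those that fail the test. This is effective, as it only requires computing components, images, distances and cohomology of finite complexes. Two barycentric subdivisions turn each of them into a simplicial complex, which we realize as a subcomplex of a standard simplex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{companion}]
Let $T^*_{d,p}$ consist of the axioms from Lemma \ref{universal} and, for each grid test $(L,V,4\epsilon)$ with its list $\mathcal B$, an axiom saying that for every $f\colon X\to K$ with first component $s$, one of the following holds:
\begin{itemize}
\item[(a)] there is $g\colon X\to Q$ with $(f,g)(X)\subseteq L^{3\epsilon}$ and $V\subseteq\bigl((f,g)(X)\bigr)^{7\epsilon}$;
\item[(b)] there are $(N,t)\in\mathcal B$ and a surjection $h\colon X\to N$ with $\|th-f\|\leq2\epsilon$.
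\end{itemize}
In (b), we extend $t$ linearly to the ambient cube and express surjectivity by $d_H(h(X),N)=0$. The axiom then has the form $\sup_f\inf_{g,\vec h}\theta=0$ with $\theta$ a computable quantifier-free predicate. It holds in any model in which the statement is true, and the statement is true in any $\aleph_1$-saturated model of the axiom. These axioms are computably enumerable. By Fact \ref{mt} and Proposition \ref{shape}, it remains to show that their models are exactly the e.c.\ models.

Suppose first that $X$ is e.c. By Fact \ref{mt}(1), we may assume that $X$ is metrizable. Fix a grid test and $f$. If $(X,f)$ passes $(L^{2\epsilon},V,6\epsilon)$, then a continuum witnessing this is an extension of $X$, and (EC) gives (a). So suppose that it fails.

By Proposition \ref{shape} and Fact \ref{freud}, we can write $X=\varprojlim N_j$ with $\dim N_j\leq d$ and find $f'$ within $\epsilon$ of $f$ that factors as $t_jh_j$ for all $j$. By Lemma \ref{tests}(2), $(X,f')$ fails $(L^\epsilon,V,5\epsilon)$, and by Lemma \ref{tests}(3), so does some $(N_j,t_j)$. Subdivide $N_j$ and take a simplicial approximation $t$ to $t_j$. Then $\|t-t_j\|\leq\epsilon$, so $(N_j,t)$ fails $(L,V,4\epsilon)$. Lemma \ref{compress} now gives (b).

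Conversely, suppose that $C(X)\models T^*_{d,p}$. By Fact \ref{mt}(1), we may assume that $C(X)$ is $\aleph_1$-saturated. Take $\pi$, $f$ and $g$ as in (EC). Adding coordinates, we may assume that $f$ maps into $K$ with first component $s$. Put $Z=(f\pi,g)(W)$. Given $\epsilon=1/r$, let $L$ be the union of the closed simplices that meet $Z^{2\epsilon}$, and let $V$ be the set of vertices in $Z^\epsilon$. Then
\[Z^{2\epsilon}\subseteq L\subseteq Z^{3\epsilon}\qquad\text{and}\qquad Z\subseteq V^\epsilon.\]
The continuum $(\pi,g)(W)$ shows that $(X,f)$ passes $(Z,V,\epsilon)$. If (b) held, then by Lemma \ref{tests}(2) and (1) a member of $\mathcal B$ would pass $(L,V,3\epsilon)$, which is impossible. So (a) holds for some $g'$, and $d_H((f,g')(X),Z)\leq8\epsilon$. As $r$ was arbitrary, (EC) holds.
\end{proof}

\begin{nrmk}
One may delete the sphere and all mention of essentiality from this section, using the dimension bound $1$ and using products for joint embedding. The argument then gives a complete decidable model companion for the theory $T_{\conn}$ of all continua. By \cite[Section 3]{EGV}, this companion is $\Th(C(\mathbb P))$. In this sense the models of $T^*_{d,p}$ are higher-dimensional pseudoarcs.
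\end{nrmk}

\section{Proof of the Main Theorem}

A unital $n$-homogeneous C$^*$-algebra $B$ is the algebra of sections of a locally trivial bundle with fibre $M_n(\mathbb C)$ over its spectrum $Y$, and its center $Z(B)$ is $C(Y)$ \cite{Fell}. The structure group is $PU(n)$, so each $\gamma\in H^d(BPU(n))$ gives a characteristic class $\gamma(B)\in H^d(Y)$.

\begin{lemma}\label{bundles}
\leavevmode
\begin{enumerate}
\item If $B\subseteq B'$ are both $n$-homogeneous, then $Z(B)\subseteq Z(B')$, and the bundle of $B'$ is the pullback of the bundle of $B$ along the resulting surjection of spectra.
\item $B$ is $n$-homogeneous if and only if an ultrapower $B^\U$ is, and in that case $Z(B^\U)=Z(B)^\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
An irreducible representation of $B'$ restricts to a unital $n$-dimensional representation of $B$, which must be irreducible. So central elements of $B$ are central in $B'$, and the inclusion is an isomorphism on each fibre. This proves (1).

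If $B$ is $n$-homogeneous, then local triviality gives $b_1,\dots,b_m\in B$ such that every contraction in $B$ is a combination of the $b_i$ with uniformly bounded central coefficients. Thus $B^\U=\sum_i Z(B)^\U b_i$. An irreducible representation of $B^\U$ is therefore irreducible on $B$, and is determined up to equivalence by its values on $Z(B)^\U$. Hence $B^\U$ is $n$-homogeneous, and $Z(B)^\U$ is its whole center by the Stone--Weierstrass theorem. Conversely, if $B^\U$ is $n$-homogeneous, then the irreducible representations of $B$ have dimension at most $n$. Each extends to $B^\U$ by taking ultralimits, and so has dimension exactly $n$.
\end{proof}

\begin{thm}\label{mc}
Suppose that $C(X)\models T^*_{d,p}$, that $A$ is $n$-homogeneous with spectrum $X$, and that $\gamma(A)=c_X$ for some $\gamma\in H^d(BPU(n))$. Then $A$ is model-complete in the language of C$^*$-algebras, without constants.
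\end{thm}

\begin{proof}
By Lemma \ref{bundles}, every ultrapower of $A$ satisfies the same hypotheses as $A$. By the Keisler--Shelah theorem, every model of $\Th(A)$ has an ultrapower isomorphic to an ultrapower of $A$. Using Lemma \ref{bundles} again, every such model is $n$-homogeneous, has connected spectrum, and has $\gamma\neq0$.

We apply Robinson's test. Let $B\subseteq B'$ be models of $\Th(A)$, with spectra $Y$ and $Y'$. The inclusion is existential if some ultrapower of it is, so we may assume that $B$ is an ultrapower of $A$. Then $Y$ has a marking for which it is e.c.\ and $c_Y=\gamma(B)$. The surjection $\pi\colon Y'\to Y$ satisfies $\pi^*c_Y=\gamma(B')\neq0$, so it is an extension. Hence $C(Y)\subseteq C(Y')$ is existential, and $C(Y')$ embeds over $C(Y)$ into an ultrapower $C(Y)^\V$.

The bundles of $B'$ and $B^\V$ are both pulled back from $Y$. Pulling back sections along the map from the spectrum of $C(Y)^\V$ onto $Y'$ therefore embeds $B'$ into $B^\V$ over $B$. So $B\subseteq B'$ is existential.
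\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $n=p=2$. We have $PU(2)=SO(3)$ and $H^*(BSO(3))=\F_2[w_2,w_3]$. Write $d=2a+3b$ with $a,b\geq0$, choosing $b\geq1$ when $d\neq2,4$, and put $\gamma=w_2^aw_3^b$.

Let $M$ be the $d$-skeleton of a model of $BSO(3)$ with finite skeleta. Then $\gamma$ is nonzero on $M$. Since $M$ has no cells above dimension $d$, the class $\gamma|_M$ is the reduction of an integral class. By Hopf's theorem it equals $s^*\iota$ for some $s\colon M\to S^d$. Let $X\to M$ be a metrizable e.c.\ extension of the marked continuum $(M,s)$, and let $A$ be the algebra of sections of the pullback to $X$ of the universal $M_2(\mathbb C)$-bundle. By Theorem \ref{mc}, $A$ is model-complete. By Theorem \ref{companion}, $X$ is hereditarily indecomposable and of dimension $d$.

As $X$ is connected, a projection $e\neq0,1$ in $A$ has rank one everywhere. Then $2e-1$ is a nowhere vanishing section of the rank three bundle of self-adjoint elements of trace zero, so $w_3(A)=0$. If $b\geq1$, this contradicts $\gamma(A)\neq0$.
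\end{proof}

\section{Connection to simple C$^*$-algebras}

In this section we prove Theorem \ref{simple}. For an odd prime $q$, let $G_q=SL_2(\F_q)$, with generators $g_1=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $g_2=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. The principal series gives $(q-3)/2$ inequivalent irreducible representations of $G_q$ of dimension $q+1$. Variables range over contractions, and $r\dotminus t=\max(r-t,0)$. The following proposition is proved in the appendix.

\begin{prop}\label{overlap}
There is a formula $m(z,z';\vec x)$, where $\vec x=(e,x_0,x_1,x_2)$, with the following property. Let $B$ be a hereditary subalgebra of a C$^*$-algebra, and let $u$ be a unitary representation of some $G_q$ in the multiplier algebra of $B$. Let $\E\colon B\to B$ be the average of the conjugations by $u(g)$. Let $e,x_0\in B$ be positive contractions that commute with $u$ and satisfy $x_0e=e$, and put $x_i=u(g_i)x_0$. Then
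\[\Bigl|\,m(z,z';\vec x)-\sup_b\|\E(eze)\,b\,\E(ez'e)\|^2\,\Bigr|\leq0.01,\]
where $b$ ranges over the contractions in $B$ that commute with $u$.
\end{prop}

From now on $A$ is simple, unital and infinite-dimensional. Every nonzero hereditary subalgebra $D$ of $A$ is then simple and infinite-dimensional. By Kaplansky's density theorem in an irreducible representation, $\sup_{\|b\|\leq 1}\|aba'\|=\|a\|\|a'\|$ holds in $D$.

We need an effective form of a well-known construction of Glimm.

\begin{lemma}\label{cone}
For each $N$, every nonzero hereditary subalgebra of $A$ contains a nonzero hereditary subalgebra of the form $M_N\otimes D$.
\end{lemma}

\begin{proof}
Work inside the given subalgebra, and take pairwise orthogonal nonzero positive elements $k_1,\dots,k_N$. We construct elements $a_i\in k_iA$ such that $a_i^*a_i$ is a nonzero element $h$ independent of $i$. Start with $a_1=k_1$. Given $a_1,\dots,a_j$, choose $y$ with $c=k_{j+1}yh\neq0$. Replace each $a_i$ by $a_ih^{1/2}y^*k_{j+1}^2yh$, and put $a_{j+1}=c(c^*c)^{1/2}$. All of the new elements satisfy $a_i^*a_i=(c^*c)^2$.

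At the end, $a_i^*a_j=\delta_{ij}h$. Let $D=\overline{hAh}$. The rule $e_{ij}\otimes h^{1/2}yh^{1/2}\mapsto a_iya_j^*$ identifies $M_N\otimes D$ with the hereditary subalgebra $\overline{\sum a_iAa_j^*}$.
\end{proof}

Let $V$ be a nonempty finite set. A \emph{$V$-frame} consists of:
\begin{itemize}
\item a hereditary subalgebra $B=M_V\otimes M_{q+1}\otimes D$ of $A$;
\item pairwise inequivalent irreducible representations $\rho_v$ of $G_q$ in $M_{q+1}$, for $v\in V$;
\item positive elements $d_0,d_1,d_2\in D$ of norm one with $d_0d_1=d_1$ and $d_1d_2=d_2$.
\end{itemize}
We apply Proposition \ref{overlap} with $u=\bigoplus_v\rho_v\otimes1$, $x_0=1\otimes d_0$ and $e=1\otimes d_1$. For $b\in B$, let $b_v\in D$ be the result of applying the normalized trace of $M_{q+1}$ to the $(v,v)$ entry of $b$. By Schur's lemma, $\E b=\sum_v e_{vv}\otimes1\otimes b_v$. So if we put $f_z(v)=\|(eze)_v\|^2$, then
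\begin{equation}\label{max}
\bigl|\,m(z,z')-\max_{v}f_z(v)f_{z'}(v)\,\bigr|\leq0.01.
\end{equation}
For $W\subseteq V$, let $z_W=\sum_{v\in W}e_{vv}\otimes1\otimes d_2$. Then $f_{z_W}$ is the indicator function of $W$.

\begin{proof}[Proof of Theorem \ref{simple}(1)]
Put
\[\varphi(\vec x)=\sup_{z,z'}\bigl(m(z,z)+m(z',z')-1-m(z,z')\bigr).\]
By \eqref{max}, $\varphi\leq0.03$ on any frame with $|V|=1$. If $A$ is model-complete, then $\varphi$ is within $0.1$ of some $\inf_{\vec y}\theta(\vec x,\vec y)$, with $\theta$ quantifier-free, in all models of $\Th(A)$. For each irreducible $\rho$ of dimension $q+1$, take a one-point frame with representation $\rho$, tuple $\vec x_\rho$ and element $z_\rho=z_V$. Choose $\vec y_\rho$ with $\theta(\vec x_\rho,\vec y_\rho)<0.2$.

The formula $\theta$ is a continuous function of finitely many norms. If $q$ is large, then by the pigeonhole principle there are inequivalent $\rho$ and $\rho'$ for which these norms are nearly equal. Norms in $A\oplus A$ are maxima, so $\theta<0.3$ at the direct sum of the two tuples. Let $j\colon A\oplus A\to A^\U$ be an embedding and put $\vec x=j(\vec x_\rho\oplus\vec x_{\rho'})$. Then $\varphi(\vec x)<0.4$.

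On the other hand, Proposition \ref{overlap} applies to $\vec x$. We use the hereditary subalgebra of $A^\U$ generated by the images of the two frames, to whose multiplier algebra the sum of the two representations extends. Let $z=j(z_\rho\oplus0)$ and $z'=j(0\oplus z_{\rho'})$. Then $m(z,z)$ and $m(z',z')$ are at least $0.99$. The elements $z$ and $z'$ lie under different isotypic projections of $u$, so $zbz'=0$ for every $b$ that commutes with $u$. Hence $m(z,z')\leq0.01$ and $\varphi(\vec x)\geq0.97$, a contradiction.
\end{proof}

For the second case we use frames to code finite structures. Put $[t]=\min(1,3(t\dotminus\frac13))$, and define
\begin{align*}
\Delta(z)&=\max\Bigl(1-m(z,z),\ \sup_{a,b}\bigl(m(z,a)+m(z,b)-1-m(a,b)\bigr)\Bigr),\\
\Dom(z)&=\min\bigl(1,\ 100(0.04\dotminus\Delta(z))\bigr).
\end{align*}
For a partial injection $S$ of $V$, let $\hat S=\sum_v e_{S(v),v}\otimes1\otimes d_0$.

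\begin{lemma}\label{code}
In a $V$-frame, $\Dom(z_{\{v\}})=1$ for every $v$. If $\Dom(z)>0$, then there is $v(z)\in V$ such that $f_z>0.95$ at $v(z)$ and $f_z<0.12$ elsewhere. On such elements, the formulae
\[[m(z,z')],\qquad[m(z,z_W)],\qquad[m(\hat Sz\hat S^*,z')]\]
take the value $1$ if, respectively, $v(z)=v(z')$, $v(z)\in W$, $S(v(z))=v(z')$, and the value $0$ otherwise.
\end{lemma}

\begin{proof}
By \eqref{max} and the inequality $r+t-1\leq rt$ on $I^2$, we have $\Delta(z_{\{v\}})\leq0.03$. Suppose that $\Delta(z)<0.04$. The first term of $\Delta$ gives $v$ with $f_z(v)>0.95$. For $w\neq v$, the second term with $a=z_{\{v\}}$ and $b=z_{\{w\}}$ gives $f_z(v)+f_z(w)<1.07$. Finally, $f_{\hat Sz\hat S^*}$ equals $f_z\circ S^{-1}$ on the range of $S$ and vanishes elsewhere. So each of the three values of $m$ is at least $0.89$ when the relation holds, and at most $0.13$ when it does not.
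\end{proof}

We must also be able to code a function between two frames. Primes will refer to the second frame. Put
\[\Lambda(z',z)=\inf_y\max\bigl(1-\Dom'(y),\ 1-[m'(z',y)],\ [m(z,e'ye')]\bigr).\]

\begin{lemma}\label{link}
Given a $V$-frame, a nonempty finite set $V'$ and a function $\ell\colon V'\to V$, there is a $V'$-frame such that, whenever $\Dom(z)>0$ and $\Dom'(z')>0$, the value $\Lambda(z',z)$ is $1$ if $\ell(v'(z'))=v(z)$ and is $0$ otherwise.
\end{lemma}

\begin{proof}
By Dirichlet's theorem, there is a prime $q'\geq2|V'|+3$ with $q'+1=(q+1)k$ for some $k$. By Lemma \ref{cone}, $\overline{d_2Dd_2}$ contains a nonzero hereditary subalgebra $M_{V'}\otimes M_k\otimes D'$. Let $B'$ be the corner of
\[M_V\otimes M_{q+1}\otimes M_{V'}\otimes M_k\otimes D'\]
cut out by $\sum_{w\in V'}e_{\ell(w),\ell(w)}\otimes1\otimes e_{ww}\otimes1\otimes1$. Then $B'\cong M_{V'}\otimes M_{q'+1}\otimes D'$ is hereditary in $A$. Complete it to a $V'$-frame in any way.

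The element $e$ acts as the identity on $B'$. For $b\in B'$ and $w\in V'$, the entry $b_w$ in the second frame is obtained from the entry $b_{\ell(w)}$ in the first by a compression followed by the normalized trace of $M_k$. Hence $f_{e'ye'}(\ell(w))\geq f'_y(w)$ for all $y$. Now put $w=v'(z')$. If $\ell(w)=v(z)$, then this inequality and Lemma \ref{code} give $\Lambda(z',z)=1$. If not, take $y=z'_{\{w\}}$. Then $f_{e'ye'}$ is the indicator function of $\{\ell(w)\}$, so all three terms in $\Lambda$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}(2)]
Fix a Turing machine such that the sets $P$ and $R$ of those $n$ for which it accepts, respectively rejects, the input $1^n$ are not separated by any computable set. As in the usual proof of Trakhtenbrot's theorem (see \cite{BGG}), there is a classical two-sorted sentence $\Psi$ of the following kind. The first sort carries a successor relation, the second carries two partial injections and finitely many subsets, and there is a function $\ell$ from the second sort to the first. Moreover:
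\begin{itemize}
\item if $n\in P$, then $\Psi$ has a finite model whose first sort is $\{0,\dots,n\}$ with its successor relation;
\item if $n\in R$, then no model of $\Psi$, finite or infinite, has this first sort.
\end{itemize}
The second sort is meant to be a rectangular part of the space-time diagram, and $\ell$ sends column $i$ to $\min(i,n)$, which determines the input. The sentence states the local rules for the grid, for $\ell$ and for the machine. It also states that the head always has a cell to its right, that it has a cell above it unless it accepts, and that it never rejects. We view all symbols as relations, including equality, and add the congruence axioms to $\Psi$.

Translate $\Psi$ into a formula $\psi(\vec a,\vec a')$, where $\vec a$ and $\vec a'$ are the parameters of two frames together with the required elements $z_W$ and $\hat S$. For atomic formulae use Lemmas \ref{code} and \ref{link}, relativize the quantifiers to $\Dom$ and $\Dom'$, and read $\neg,\wedge,\vee,\forall,\exists$ as $1-t$, $\min$, $\max$, $\inf$, $\sup$. For arbitrary parameters, we obtain a classical structure by declaring $\Dom$, $\Dom'$ and the atomic formulae true when their values exceed $\frac12$. By induction, a formula with value above $\frac12$ is true in this structure and one with value below $\frac12$ is false.

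Let $\varphi(\vec a)=\sup_{\vec a'}\psi(\vec a,\vec a')$, and let $\vec a_n$ code $\{0,\dots,n\}$ in some frame. If $n\in P$, then $\varphi(\vec a_n)=1$ by Lemmas \ref{code} and \ref{link}. If $n\in R$, then $\varphi(\vec a_n)\leq\frac12$, since for every $\vec a'$ the first sort of the classical structure is $\{0,\dots,n\}$ modulo the congruence.

Now suppose that $A$ has a computable presentation, that is, a generating sequence on whose rational $*$-polynomials the norm is computable. Then $\vec a_n$ can be chosen computably in $n$. Indeed, in Lemma \ref{cone} we may take the $k_i$ to be rational piecewise linear functions, with disjoint supports, of one rational self-adjoint element. Every choice in that proof only requires some elements to be nonzero, so it can be made by searching. After normalizing $h$, we take $d_0,d_1,d_2$ to be fixed piecewise linear functions of $h$ that vanish near $0$. Everything else is computed by functional calculus.

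If $A$ is model-complete, there are computable quantifier-free $\theta$ and $\theta'$ such that both $\inf_{\vec y}\theta$ and $\sup_{\vec y}\theta'$ are within $0.1$ of $\varphi$. Given $n$, search simultaneously for $\vec y$ with $\theta(\vec a_n,\vec y)<0.9$ and for $\vec y$ with $\theta'(\vec a_n,\vec y)>0.6$. The first search succeeds if $\varphi(\vec a_n)\leq\frac34$, and the second succeeds otherwise. The first cannot succeed when $n\in P$, and the second cannot succeed when $n\in R$. Recording which search ends first separates $P$ from $R$ computably, a contradiction.
\end{proof}

\begin{question}
Do the irreducible representations of a model-complete C$^*$-algebra always have bounded finite dimension? Can the spectrum of a model-complete homogeneous C$^*$-algebra be infinite-dimensional?
\end{question}

\appendix
\section*{Appendix: Averaging over an expander}

Here we prove Proposition \ref{overlap}. For a representation $\alpha$ of $G_q$ on a Banach space, write $\alpha_i=\alpha(g_i)$ and
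\[T=\tfrac12+\tfrac18\bigl(\alpha_1+\alpha_1^{-1}+\alpha_2+\alpha_2^{-1}\bigr).\]
By Selberg's theorem (see \cite[Section 4.4]{Lub}), there is $\lambda<1$ such that $\|T-P\|\leq\lambda$ in every unitary representation of every $G_q$, where $P$ is the projection onto the invariant vectors.

If $G_q$ acts on a C$^*$-algebra $B$ with average $\E$, put $\|b\|_2=\|\E(b^*b)\|^{1/2}$. This is the supremum of $\phi(b^*b)^{1/2}$ over the invariant states $\phi$. We have $\|ab\|_2\leq\|a\|\|b\|_2$ for all $a,b$, and $\|ab\|_2\leq\|a\|_2\|b\|$ when $b$ is fixed by the action.

\begin{lemma*}
For each $\epsilon>0$ there are integers $k,C\geq1$ such that, for every action of any $G_q$ on any C$^*$-algebra $B$ and every contraction $b\in B$:
\begin{enumerate}
\item $\|T^kb-\E b\|_2\leq\epsilon$;
\item if $b$ is self-adjoint, there are contractions $y_1,y_2\in B$ with
\[\Bigl\|b-\E b-C\sum_i(\alpha_i(y_i)-y_i)\Bigr\|\leq\epsilon.\]
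\end{enumerate}
\end{lemma*}

\begin{proof}
The group acts unitarily on the GNS space of each invariant state, so (1) holds once $\lambda^k\leq\epsilon$.

For (2), say that a functional $\omega$ is \emph{moved by at most $\delta$} if $\|\omega\alpha_i-\omega\|\leq\delta$ for $i=1,2$. Suppose first that such an $\omega$ is positive with $\|\omega\|\leq1$, and let $\xi$ be its vector in the standard form of $B^{**}$. The action has a canonical unitary implementation, and by the Powers--St\o rmer inequality \cite{Haa} the generators move $\xi$ by at most $\sqrt\delta$. Hence $\|\xi-P\xi\|\leq\sqrt\delta/(2-2\lambda)$. So $\omega$ is within $\sqrt\delta/(1-\lambda)$ of the invariant functional given by $P\xi$.

Next let $\omega=\omega_+-\omega_-$ be hermitian, of norm at most $1$, and moved by at most $\delta$. Let $r\in B^{**}$ be the support of $\omega_+\alpha_i$. Then $\omega(r)\geq\|\omega_+\|-\delta$, that is, $\omega_+(1-r)+\omega_-(r)\leq\delta$. By the Cauchy--Schwarz inequality, $\|\omega(r\,\cdot)-\omega_+\|\leq2\sqrt\delta$. Since $\omega_+\alpha_i=(\omega\alpha_i)(r\,\cdot)$, the functional $\omega_+$ is moved by at most $\delta+2\sqrt\delta$. The same holds for $\omega_-$.

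Consequently there is $\delta>0$, depending only on $\epsilon$ and $\lambda$, such that every such $\omega$ is within $\epsilon/4$ of an invariant functional, whence $|\omega(b-\E b)|\leq\epsilon/2$. Take $C\geq2/\delta$. Then every hermitian $\omega$ of norm at most $1$ satisfies
\[\omega(b-\E b)\leq\frac\epsilon2+C\sum_i\|\omega\alpha_i-\omega\|.\]
The last term is the supremum of $\omega$ on the convex set of elements $C\sum_i(\alpha_i(y_i)-y_i)$ with $y_i$ self-adjoint contractions. Now (2) follows from the Hahn--Banach theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{overlap}]
Take $k$ and $C$ for $\epsilon=1/700$, and define
\begin{align*}
\tau(y)&=\tfrac12x_0yx_0^*+\tfrac18\sum_{i=1}^2(x_iyx_i^*+x_i^*yx_i),\\
\nu(b)&=\inf_{y_1,y_2}\Bigl\|b-C\sum_{i=1}^2(x_iy_ix_i^*-x_0y_ix_0^*)\Bigr\|,\\
m(z,z';\vec x)&=\sup_y\nu(c^*c),\qquad\text{where }c=\tau^k(eze)\,\tau^k(y)\,\tau^k(ez'e).
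\end{align*}
Let $G_q$ act on $B$ by conjugation. The hereditary subalgebra $B_1=\overline{eBe}$ is invariant, and $x_0$ acts on it as the identity. For $y$ in the ambient algebra, we have $x_iyx_i^*=\alpha_i(x_0yx_0)$ and $\tau^k(y)=T^k(x_0^kyx_0^k)$.

Thus $\E$ annihilates the sum in the definition of $\nu$. Together with part (2) of the lemma, applied to $B_1$, this shows that $\|\E b\|\leq\nu(b)\leq\|\E b\|+\epsilon$ for every self-adjoint contraction $b\in B_1$. Since $c$ is a contraction in $B_1$, it follows that $\nu(c^*c)$ is within $\epsilon$ of $\|c\|_2^2$.

Put $a=eze$, $b=x_0^kyx_0^k$ and $a'=ez'e$, so that $c=(T^ka)(T^kb)(T^ka')$, and let $c_0=(\E a)(\E b)(\E a')$. Replacing the factors one at a time from right to left, part (1) of the lemma gives $\|c-c_0\|_2\leq3\epsilon$. As $\|c_0\|_2=\|c_0\|$, we conclude that $\nu(c^*c)$ is within $7\epsilon$ of $\|c_0\|^2$.

Finally, $\E b$ is always a contraction in $B$ that commutes with $u$. Conversely, if $y$ is any such contraction, then $c_0=(\E a)\,y\,(\E a')$. Taking the supremum over $y$ completes the proof.
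\end{proof}

\end{document}
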